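\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{Supp}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\opp}{\mathrm{opp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prps}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmpl}[theorem]{Example}
\numberwithin{equation}{section}

\title{Spherical functors without enhancements}
\author{Claude}
\date{Autonomous unpublished manuscript}

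\begin{document}

\begin{abstract}
Anno and Logvinenko proved that any two of the four conditions defining a spherical functor imply the other two, provided the functor and its adjoints lift to DG-enhancements. We prove this for arbitrary triangulated categories and arbitrary functorial cones, and under weaker hypotheses: it is enough that the twist and the dual cotwist be fully faithful. We also show that a functor $s$ with adjoints $l$ and $r$ is spherical if and only if a single natural map $lsr\to rsl$ is invertible, and that in Hom-finite categories all four conditions can be tested on isomorphism classes of objects. For Fourier--Mukai kernels whose support is finite over one of the two factors, one condition is enough. This answers a question of Kuznetsov for such kernels.
\end{abstract}

\maketitle

\section{Introduction}

Write $D(X)$ for the bounded derived category of a smooth projective variety $X$. Seidel and Thomas \cite{ST} attached to each spherical object of $D(X)$ an autoequivalence, its twist. Anno \cite{Ann} proposed to replace the object by an exact functor between two triangulated categories. Her proof that the twist is invertible had a gap caused by the octahedral axiom, and in \cite{AL} Anno and Logvinenko rebuilt the theory on DG-enhancements. We show here that their main theorem, in a stronger form, is true of all triangulated categories.

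Let $s\colon A\to B$ be an exact functor with left adjoint $l$ and right adjoint $r$. The \emph{twist} $t$, \emph{dual twist} $t'$, \emph{cotwist} $f$ and \emph{dual cotwist} $f'$ complete the adjunction units and counits to exact triangles
\begin{equation}\label{eq-triangles}
\begin{aligned}
sr\xrightarrow{\ \epsilon\ }&\Id_B\longrightarrow t, &\qquad
t'\longrightarrow &\Id_B\xrightarrow{\ \eta'\ } sl,\\
f\longrightarrow &\Id_A\xrightarrow{\ \eta\ } rs, &
ls\xrightarrow{\ \epsilon'\ }&\Id_A\longrightarrow f'.
\end{aligned}
\end{equation}
These always define $t,t',f,f'$ on objects, up to isomorphism. By a \emph{functorial twist} we mean any exact functor $t$ with natural transformations $\Id_B\to t\to sr[1]$ which complete $\epsilon$ to an exact triangle at each object, and likewise for $t'$, $f$ and $f'$. No compatibility between these four choices is assumed. Consider the conditions:
\begin{enumerate}
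\item $t$ is an autoequivalence of $B$;
\item $f$ is an autoequivalence of $A$;
\item the composition $lt[-1]\to lsr\to r$ is an isomorphism;
\item the composition $r\to rsl\to fl[1]$ is an isomorphism.
\end{enumerate}

\begin{theorem*}[{\cite[Theorem 5.1]{AL}}]
Suppose that $A$ and $B$ are the derived categories of two DG-categories, that $s$ is given by a bimodule which is perfect on both sides, and that the cones \eqref{eq-triangles} are taken in bimodules. Then any two of the conditions {\rm(1)--(4)} imply all four.
\end{theorem*}

Christ \cite[Theorem 2.15]{Chr} extended this theorem to stable $\infty$-categories. In that setting (1) and (2) also force $l$ to exist \cite{DKSS}, and the same holds in any locally stable $(\infty,2)$-category \cite{AG}. Some of the implications have short proofs. Addington \cite{Add} deduced (1) from (2) and (4) using a spanning class, and Kuznetsov \cite[\S2.5]{Kuz} deduced (1) and (2) from (3) and (4) for Fourier--Mukai transforms. Meachan \cite{Mea} showed that, in the presence of (2), any isomorphism of kernels $r\simeq fl[1]$ implies (4).

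Conditions (3) and (4) can be stated without cones. As noted in \cite{AL} and \cite{Kuz}, they say respectively that the maps
\[
\Phi=(\epsilon' r,\ l\epsilon)\colon lsr\to r\oplus l
\qquad\text{and}\qquad
\Psi=(r\eta',\ \eta l)\colon r\oplus l\to rsl
\]
are invertible. We therefore adopt the definition of \cite{Kuz}.

\begin{defn}
The functor $s$ is \emph{spherical} if $\Phi$ and $\Psi$ are isomorphisms.
\end{defn}

Our main result splits each of the four conditions into two halves.

\begin{theorem}[see Theorem \ref{thm-main}]\label{thm-intro-main}
Let $A$ and $B$ be any triangulated categories, and let $t,t',f,f'$ be any functorial choices of the cones \eqref{eq-triangles}. Then
\begin{itemize}
\item {\rm(1)} holds if and only if $t$ and $t'$ are fully faithful;
\item {\rm(2)} holds if and only if $f$ and $f'$ are fully faithful;
\item {\rm(3)} holds if and only if $t$ and $f$ are fully faithful;
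\item {\rm(4)} holds if and only if $t'$ and $f'$ are fully faithful.
\end{itemize}
If $t$ and $f'$ are fully faithful, or if $t'$ and $f$ are, then all four conditions hold and $s$ is spherical. In particular, any two of {\rm(1)--(4)} imply all four.
\end{theorem}

Each assertion needs only those functors to exist which it mentions, and the octahedral axiom is not used in the proof. The theorem accounts for every implication between the full faithfulness of $t$, $t'$, $f$ and $f'$ (Theorem \ref{thm-ten}). For DG-functors the four ``only if'' statements are in \cite{AL}, and the first two converses follow formally from the adjunctions $t'\dashv t$ and $f'\dashv f$ proved there. We have not found the other two converses, or the criterion by $t$ and $f'$, in the literature even in that case.

The two maps $\Phi$ and $\Psi$ can be replaced by one.

\begin{theorem}[see Theorem \ref{thm-single}]
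The functor $s$ is spherical if and only if the difference of the compositions $lsr\to l\to rsl$ and $lsr\to r\to rsl$ is an isomorphism.
\end{theorem}

When the $\Hom$-spaces are finite-dimensional, no map has to be identified at all, and no functorial cones are needed.

\begin{theorem}[see Theorem \ref{thm-finite}]\label{thm-intro-finite}
Let $A$ and $B$ be Hom-finite over a field. The functor $s$ is spherical if and only if any two of the following hold for all $a\in A$ and $b\in B$, with arbitrary isomorphisms of objects:
\[
\begin{aligned}
&(1^\circ)\quad t'tb\simeq b\simeq tt'b, &\qquad &(2^\circ)\quad f'fa\simeq a\simeq ff'a,\\
&(3^\circ)\quad ltb[-1]\simeq rb, & &(4^\circ)\quad rb\simeq flb[1].
\end{aligned}
\]
Moreover, $(3^\circ)$ alone implies {\rm(3)}, and $(4^\circ)$ alone implies {\rm(4)}.
\end{theorem}

The last assertion removes from Meachan's criterion both the hypothesis on the cotwist and the naturality of the isomorphism.

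Kuznetsov \cite[\S2.5]{Kuz} suggested that for smooth projective varieties either of (3) and (4) might be enough by itself. We prove this for a class of kernels which includes pushforwards and pullbacks along arbitrary morphisms and the kernels of Horja \cite{Hor}.

\begin{theorem}[see Theorem \ref{thm-geometry}]
Let $s\colon D(Z)\to D(X)$ be a Fourier--Mukai transform between smooth projective varieties over an algebraically closed field of characteristic $0$. Suppose that the support of its kernel is finite over $Z$ or over $X$. Then either of $(3^\circ)$ and $(4^\circ)$ implies that $s$ is spherical.
\end{theorem}

We do not settle Kuznetsov's question for general kernels. A positive answer cannot be formal, since it fails for Hom-finite DG-categories (Theorem \ref{thm-ten}). Kuznetsov observed that it would follow if all fully faithful endofunctors of the derived categories involved were equivalences. We prove a converse, in which the target of $s$ ranges over smooth proper DG-categories (Corollary \ref{cor-hopf}).

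The paper is organised as follows. Section \ref{sec-prelim} collects elementary facts on the triangles \eqref{eq-triangles}. In Section \ref{sec-ff} we express the full faithfulness of a functorial twist in terms of the adjunction alone. This step takes the place of the enhancement. Section \ref{sec-spherical} proves the four theorems above. The Appendix contains the examples which show that their hypotheses are needed.

\section{Preliminaries}\label{sec-prelim}

\emph{Notation:} We write $\Hom^*(x,y)=\bigoplus_i\Hom(x,y[i])$, and $\ker s$ for the class of objects $n$ with $sn\simeq0$. Adjoints of exact functors are exact, and the units and counits are compatible with shifts. We use this without comment.

\subsection{Twists of objects}
Put $\Omega b=tb[-1]$ and name the maps in two of the defining triangles:
\begin{equation}\label{eq-named}
\Omega b\xrightarrow{\pi_b}srb\xrightarrow{\epsilon_b}b\xrightarrow{\iota_b}tb,
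\qquad
fa\xrightarrow{\delta_a}a\xrightarrow{\eta_a}rsa\xrightarrow{\gamma_a}fa[1].
\end{equation}
Unless a cone is said to be functorial, it is chosen separately for each object. Up to isomorphism, $t,t',f,f'$ commute with shifts and finite direct sums. The next lemma is standard.

\begin{lemma}\label{lem-split}
We have $\iota_{sa}=0$, $s(\delta_a)=0$ and $r(\iota_b)=0$. The map $s(\gamma_a)\pi_{sa}\colon\Omega sa\to sfa[1]$ is invertible, and
\[
tsa\simeq sfa[2],\qquad rtb\simeq frb[2],\qquad t'sa\simeq sf'a[-2].
\]
If $x\simeq sa$, then $srx\simeq x\oplus\Omega x$ and $slx\simeq x\oplus t'x[1]$.
\end{lemma}

\begin{proof}
Since $\epsilon_{sa}\,s(\eta_a)=1$, the first triangle of \eqref{eq-named} splits for $b=sa$, and the second splits after applying $s$. Thus $\pi_{sa}$ is the kernel of $\epsilon_{sa}$ and $s(\gamma_a)$ is the cokernel of its section, so their composition is invertible. The other claims follow in the same way from $r(\epsilon_b)\eta_{rb}=1$ and $s(\epsilon'_a)\eta'_{sa}=1$.
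\end{proof}

\begin{lemma}\label{lem-les}
Let $\dots\to U^i\xrightarrow{u}V^i\xrightarrow{v}W^i\to U^{i+1}\to\dots$ be an exact sequence of abelian groups and let $h\colon H^i\to V^i$ be homomorphisms. The maps $(h,u)\colon H^i\oplus U^i\to V^i$ are all bijective if and only if the maps $vh\colon H^i\to W^i$ are.
\end{lemma}

\begin{proof}
Under either hypothesis every $u$ is injective and every $v$ is surjective, so that $W^i=V^i/U^i$.
\end{proof}

Hence, given an exact triangle $x\to y\to z$ and a map $w\to y$, the map $w\oplus x\to y$ is invertible if and only if $w\to z$ is. This shows that (4) holds if and only if $\Psi$ is invertible. Dually, consider the map in (3):
\[
\beta_b=\epsilon'_{rb}\,l(\pi_b)\colon l\Omega b\to rb,
\qquad\text{so that}\qquad
s(\beta_b)\,\eta'_{\Omega b}=\pi_b .
\]
Then $\beta_b$ is invertible if and only if $\Phi_b$ is, and $s\beta_b$ is invertible if and only if $s\Phi_b$ is.

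\subsection{Duality}
The functor $s^\opp\colon A^\opp\to B^\opp$ again has both adjoints. Passing to it makes the exchanges
\[
l\leftrightarrow r,\qquad t\leftrightarrow t',\qquad f\leftrightarrow f',\qquad \Phi\leftrightarrow\Psi,\qquad [1]\leftrightarrow[-1].
\]
We call this \emph{duality}. There is a second symmetry, which does not involve $l$. The functor $r^\opp\colon B^\opp\to A^\opp$ has right adjoint $s^\opp$. Its twist is $f$ and its cotwist is $t$.

\section{Fully faithful twists}\label{sec-ff}

In this section $s$ is only assumed to have a right adjoint.

\subsection{The comparison map}
For $a\in A$ and $b\in B$ define
\begin{align*}
\phi_{b,a}&\colon \Hom(rb,a)\oplus\Hom(b,sa)\to\Hom(srb,sa), & (x,y)&\mapsto s(x)+y\,\epsilon_b,\\
\psi_{b,a}&\colon \Hom(rb,a)\to\Hom(\Omega b,sa), & x&\mapsto s(x)\,\pi_b.
\end{align*}
By Lemma \ref{lem-les}, the maps $\phi_{b,a[i]}$ are bijective for all $i$ if and only if the maps $\psi_{b,a[i]}$ are. Under the adjunction $\Hom(srb,sa)\simeq\Hom(rb,rsa)$ the map $\phi$ becomes $(x,y)\mapsto\eta_a x+r(y)$. It is therefore preserved by the second symmetry above.

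\begin{prps}\label{prop-ff}
A functorial twist $t$ is fully faithful if and only if $\phi_{b,rc}$ is bijective for all $b,c\in B$. A functorial cotwist $f$ is fully faithful if and only if $\phi_{sc,a}$ is bijective for all $a,c\in A$.
\end{prps}

The difficulty is that the two maps $t(\iota_b)$ and $\iota_{tb}$ from $tb$ to $t^2b$ are not known to agree. We show that they agree up to a factor which does no harm. Let $J$ be the ideal of morphisms in $B$ which factor through an object of the form $sa$. A morphism $g\colon b\to c$ lies in $J$ if and only if it factors through $\epsilon_c$, that is, if and only if $\iota_c g=0$.

\begin{lemma}\label{lem-e}
Let $t$ be a functorial twist and let $b\in B$. Then $t(\iota_b)=\iota_{tb}\,e$ for some $e\in\End(tb)$ which is invertible modulo $J$.
\end{lemma}

\begin{proof}
Naturality of $\pi$ and $\iota$, together with Lemma \ref{lem-split}, gives
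\[
\pi_{tb}[1]\circ t(\iota_b)=\bigl(sr(\iota_b)\circ\pi_b\bigr)[1]=0,
\qquad
t(\pi_b[1])\circ\iota_{tb}=\iota_{srb[1]}\circ\pi_b[1]=0 .
\]
By the first equation and the triangle \eqref{eq-named} of $tb$, we have $t(\iota_b)=\iota_{tb}e$ for some $e$. Since $t$ is exact, it takes the triangle of $b$ to an exact triangle. By that triangle and the second equation, $\iota_{tb}=t(\iota_b)e'$ for some $e'$.

Now $\iota_{tb}(ee'-1)=0$, so $ee'-1\in J$. Also $t(\iota_b)(e'e-1)=0$, so $e'e-1$ factors through $tsrb\simeq s(frb[2])$ and lies in $J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-ff}]
By symmetry it suffices to treat $t$. For $b,c\in B$ let
\[
\sigma_{b,c}\colon\Hom(\Omega b,src)\to\Hom(\Omega b,c)
\]
be composition with $\epsilon_c$, and put $\rho_{b,c}=\sigma_{b,c}\psi_{b,rc}$. The map $\psi_{b,rc}$ is bijective if and only if
\begin{equation}\label{eq-two}
\im\rho_{b,c}=\im\sigma_{b,c}
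\quad\text{and}\quad
\psi_{b,rc}\colon\ker\rho_{b,c}\to\ker\sigma_{b,c}\ \text{ is bijective.}
\end{equation}

Let $I(tb,c)\subseteq J(tb,c)$ consist of the maps $tb\to c$ which factor through $\pi_b[1]$. The shift identifies $I(tb,c)$ with $\im\rho_{b,c[-1]}$ and $J(tb,c)$ with $\im\sigma_{b,c[-1]}$. Apply $\Hom(-,c)$ to the triangle of $b$, and $\Hom(tb,-)$ to the triangle of $c$. This yields the exact rows of the diagram
\[
\begin{CD}
0 @>>> \Hom(tb,c)/I @>{g\mapsto g\iota_b}>> \Hom(b,c) @>{r}>> \ker\rho_{b,c} @>>> 0\\
@. @V{g\mapsto ge}VV @VV{t}V @VV{\psi_{b,rc}}V @.\\
0 @>>> \Hom(tb,c)/J @>{g\mapsto\iota_c g}>> \Hom(tb,tc) @>{g\mapsto\pi_c\circ g[-1]}>> \ker\sigma_{b,c} @>>> 0
\end{CD}
\]
in which $e$ is given by Lemma \ref{lem-e}. The right square commutes because $\pi$ is natural. The left square commutes because $t(g\iota_b)=t(g)\iota_{tb}e=\iota_c ge$.

As $e$ is invertible modulo $J$, the left vertical map is surjective, and it is injective exactly when $I(tb,c)=J(tb,c)$. By the snake lemma, the middle map is bijective if and only if this equality holds and the right vertical map is bijective. So $t$ is fully faithful if and only if \eqref{eq-two} holds for all $b$ and $c$. This means that all $\psi_{b,rc}$, or equivalently all $\phi_{b,rc}$, are bijective.
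\end{proof}

\subsection{Existence of the left adjoint}

\begin{prps}\label{prop-left}
If $\phi_{b,a}$ is bijective whenever $a$ lies in the image of $r$, and whenever $b$ lies in the image of $s$, then it is always bijective. Consequently, if a functorial twist is an equivalence and a functorial cotwist is fully faithful, then $s$ has a left adjoint.
\end{prps}

\begin{proof}
The source and target of $\phi$ turn exact triangles in either variable into long exact sequences. The triangle $rsa[-1]\to fa\to a\to rsa$ therefore gives a morphism of four-term exact sequences which is bijective on the two outer terms. A diagram chase shows that $\ker\phi_{b,fa}\to\ker\phi_{b,a}$ is surjective and $\coker\phi_{b,fa}\to\coker\phi_{b,a}$ is injective. The same argument applies to $srb\to b\to tb\to srb[1]$. Thus $\iota_b$ and $\delta_a$ together induce
\[
\ker\phi_{tb,fa}\twoheadrightarrow\ker\phi_{b,a}
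\qquad\text{and}\qquad
\coker\phi_{tb,fa}\hookrightarrow\coker\phi_{b,a}.
\]
But $r(\iota_b)=0$ and $s(\delta_a)=0$, so together they act by zero on both the source and the target of $\phi$. Hence every $\phi_{b,a}$ is injective, and every $\phi_{tb,fa}$ is bijective. The five lemma, applied to the same two triangles, shows that $\phi_{tb,a}$ and then $\phi_{b,a}$ are bijective.

Under the hypotheses of the last assertion, Proposition \ref{prop-ff} now shows that $\psi$ is always bijective. So $rb$ corepresents $\Hom(\Omega b,s(-))$, and every object of $B$ is isomorphic to some $\Omega b$.
\end{proof}

\section{Spherical functors}\label{sec-spherical}

From now on $s$ has both adjoints.

\subsection{The main theorem}
Consider the four conditions
\[
\begin{aligned}
&(\mathrm T)\ \ s\Phi_b\text{ is invertible for all }b, &\qquad &(\mathrm T')\ \ s\Psi_b\text{ is invertible for all }b,\\
&(\mathrm F)\ \ \Phi_{sa}\text{ is invertible for all }a, & &(\mathrm F')\ \ \Psi_{sa}\text{ is invertible for all }a.
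\end{aligned}
\]
They are suggested by \cite[\S5.1]{AL}, where the cones of these four maps of bimodules are identified with the cones of the units and counits of $t'\dashv t$ and $f'\dashv f$. Duality exchanges the primed and unprimed conditions.

\begin{theorem}\label{thm-main}
Let $s\colon A\to B$ be an exact functor between triangulated categories which has both adjoints.
\begin{itemize}
\item[(i)] A functorial $t$, $t'$, $f$ or $f'$ is fully faithful if and only if $(\mathrm T)$, $(\mathrm T')$, $(\mathrm F)$ or $(\mathrm F')$ holds, respectively.
\item[(ii)] A functorial $t$ or $t'$ is an equivalence if and only if $(\mathrm T)$ and $(\mathrm T')$ hold. A functorial $f$ or $f'$ is an equivalence if and only if $(\mathrm F)$ and $(\mathrm F')$ hold.
\item[(iii)] Condition {\rm(3)} holds if and only if $(\mathrm T)$ and $(\mathrm F)$ do. Condition {\rm(4)} holds if and only if $(\mathrm T')$ and $(\mathrm F')$ do.
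\item[(iv)] If $(\mathrm T)$ and $(\mathrm F')$ hold, or $(\mathrm T')$ and $(\mathrm F)$ hold, then $s$ is spherical.
\end{itemize}
\end{theorem}

We need two lemmas. The isomorphisms of objects in the first are obtained as in \cite[\S2.5]{Kuz}.

\begin{lemma}\label{lem-inverse}
If $s\Phi_b$ is invertible, then $t'tb\simeq b$ and $s\Psi_{tb}$ is invertible. If $\Phi_{sa}$ is invertible, then $f'fa\simeq a$.
\end{lemma}

\begin{proof}
Put $y=\Omega b$ and $p=\epsilon_b\,s(\beta_b)$. Since $s\beta_b$ is invertible and $s(\beta_b)\eta'_y=\pi_b$, the triangle
\[
y\xrightarrow{\eta'_y}sly\xrightarrow{p}b\xrightarrow{\iota_b}y[1]
\]
is exact. Hence $b\simeq t'y[1]\simeq t'tb$. Apply $sr$ to this triangle. By Lemma \ref{lem-les}, the map $s\Psi_y=(sr\eta'_y,\,s\eta_{ly})$ is invertible if and only if $s(r(p)\eta_{ly})$ is. But $r(p)\eta_{ly}=\beta_b$. So $s\Psi_y$ is invertible, and so is its shift $s\Psi_{tb}$.

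For the second claim, let $w=s(\gamma_a)\pi_{sa}$ be the isomorphism of Lemma \ref{lem-split}. Naturality of $\epsilon'$ gives $\gamma_a\beta_{sa}=\epsilon'_{fa[1]}\,l(w)$. If $\beta_{sa}$ is invertible, then $\gamma_a$ and $\epsilon'_{fa[1]}$ have isomorphic cones. These cones are $a[1]$ and $f'fa[1]$.
\end{proof}

\begin{lemma}\label{lem-reflect}
Assume $(\mathrm F)$ or $(\mathrm F')$, and let $b\in B$. If $s\Phi_b$ is invertible, so is $\Phi_b$. If $s\Psi_b$ is invertible, so is $\Psi_b$.
\end{lemma}

\begin{proof}
By duality we may assume $(\mathrm F)$. Let $n\in\ker s$ and $c\in B$. Then $\Hom^*(lc,n)=0$ by adjunction. The object $rc$ is a summand of $rsrc$, which by $(\mathrm F)$ is a summand of $l(srsrc)$. Hence $\Hom^*(rc,n)=0$ as well.

Now take for $n$ the cone of $\Phi_b$ or of $\Psi_b$. The source and target of either map are sums of objects $lc$ and $rc$. Therefore $\Hom(n,n)=0$.
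\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
In each part we omit the statements which follow by duality.

(i) The adjunction between $l$ and $s$ identifies $\phi_{b,a}$ with $\Hom(\Phi_b,a)$. The adjunction between $s$ and $r$ identifies $\Hom(\Phi_b,rc)$ with $\Hom(s\Phi_b,c)$. Now apply Proposition \ref{prop-ff} and the Yoneda lemma.

(ii) Let $t$ be an equivalence. Then $(\mathrm T)$ holds by (i). Every object of $B$ is isomorphic to some $tb$, so $(\mathrm T')$ holds by Lemma \ref{lem-inverse}.

Let $f$ be an equivalence. Then $(\mathrm F)$ holds by (i). Given $a\in A$, choose $c$ with $a\simeq fc[2]$, so that $sa\simeq tsc$. As $s\Phi_{sc}$ is invertible, so is $s\Psi_{sa}$ by Lemma \ref{lem-inverse}, and so is $\Psi_{sa}$ by Lemma \ref{lem-reflect}. This is $(\mathrm F')$.

Conversely, $(\mathrm T)$ makes $t$ fully faithful, and $(\mathrm T')$ gives $tt'b\simeq b$ for all $b$ by the dual of Lemma \ref{lem-inverse}. So together they make $t$ an equivalence. The argument for $f$ is the same.

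(iii) If $\Phi$ is invertible, then $(\mathrm T)$ and $(\mathrm F)$ hold trivially. The converse is Lemma \ref{lem-reflect}.

(iv) Assume $(\mathrm T)$ and $(\mathrm F')$. The natural transformation $s\Psi$ is invertible at $srb$ by $(\mathrm F')$, and at $tb$ by $(\mathrm T)$ and Lemma \ref{lem-inverse}. By the triangle $srb\to b\to tb$ it is invertible at $b$. Thus $s\Phi$ and $s\Psi$ are isomorphisms, and by Lemma \ref{lem-reflect} so are $\Phi$ and $\Psi$.
\end{proof}

\begin{cor}
Let $s$ be an exact functor with both adjoints, a functorial twist and a functorial cotwist. Then any two of {\rm(1)--(4)} imply all four. If {\rm(1)} and {\rm(2)} hold, the existence of $l$ need not be assumed.
\end{cor}

\begin{proof}
By parts (ii) and (iii) of the theorem, any two of (1)--(4) yield at least three of $(\mathrm T)$, $(\mathrm T')$, $(\mathrm F)$, $(\mathrm F')$. These three include one of the pairs in (iv). The last claim is Proposition \ref{prop-left}.
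\end{proof}

This completes the proof of Theorem \ref{thm-intro-main}.

\subsection{A criterion by a single map}

\begin{theorem}\label{thm-single}
Let $\kappa=\eta l\circ l\epsilon-r\eta'\circ\epsilon' r\colon lsr\to rsl$. For each $b\in B$, the map $\kappa_b$ is invertible if and only if both $\Phi_b$ and $\Psi_b$ are. In particular, $s$ is spherical if and only if $\kappa$ is an isomorphism.
\end{theorem}

\begin{proof}
Put $\Psi^-=(-r\eta',\,\eta l)$. It differs from $\Psi$ by an automorphism of $r\oplus l$, and $\kappa=\Psi^-\Phi$. This proves one implication.

Suppose that $\kappa_b$ is invertible. Then $\Psi^-_b$ is a split epimorphism and $\Phi_b$ is a split monomorphism. Let
\[
P\xrightarrow{(i_r,\ i_l)}rb\oplus lb\xrightarrow{(j_r,\ -j_l)}P'
\]
be the kernel of $\Psi^-_b$ and the cokernel of $\Phi_b$. The kernel is a complement to the image of $\Phi_b$, so the composition $\theta=j_ri_r-j_li_l$ is an isomorphism. By construction
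\[
r(\eta'_b)\,i_r=\eta_{lb}\,i_l
\qquad\text{and}\qquad
j_r\,\epsilon'_{rb}=j_l\,l(\epsilon_b).
\]
By adjunction these equations become
\[
\eta'_b\,\epsilon_b\,s(i_r)=s(i_l)
\qquad\text{and}\qquad
s(j_r)=s(j_l)\,\eta'_b\,\epsilon_b .
\]
Hence $s(j_ri_r)=s(j_li_l)$, that is, $s(\theta)=0$. So $P$ and $P'$ lie in $\ker s$. By adjunction again, $i_r=0$ and $j_l=0$. Therefore $\theta=0$ and $P\simeq P'\simeq0$.
\end{proof}

\subsection{Hom-finite categories}
In this subsection $A$ and $B$ are linear over a field, and each space $\Hom(x,y)$ is finite-dimensional. We use two consequences. First, a split epimorphism between isomorphic objects is invertible. Second, $x\oplus z\simeq y\oplus z$ implies $x\simeq y$, by the Krull--Schmidt theorem in the idempotent completion.

\begin{theorem}\label{thm-finite}
With each isomorphism required for all objects, but not naturally, we have
\begin{align*}
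(\mathrm T)&\iff t'tb\simeq b, & (\mathrm T')&\iff tt'b\simeq b,\\
(\mathrm F)&\iff f'fa\simeq a, & (\mathrm F')&\iff ff'a\simeq a,\\
(3)&\iff ltb[-1]\simeq rb, & (4)&\iff rt'b[1]\simeq lb,\\
(3)&\iff f'rb[-1]\simeq lb, & (4)&\iff flb[1]\simeq rb.
\end{align*}
\end{theorem}

Together with Theorem \ref{thm-main}, this proves Theorem \ref{thm-intro-finite}. The main step is the following converse to Lemma \ref{lem-inverse}.

\begin{lemma}\label{lem-abstract}
If $t'tb\simeq b$ for some $b\in B$, then $s\Phi_b$ is invertible. If in addition $\Hom^*(rb,n)=0$ for all $n\in\ker s$, then $\Phi_b$ is invertible.
\end{lemma}

\begin{proof}
Put $y=\Omega b$. Since $t'y[1]\simeq b$, we have two exact triangles
\[
\Delta_1\colon\ y\xrightarrow{\eta'}sly\xrightarrow{p}b\xrightarrow{w}y[1],
\qquad
\Delta_2\colon\ y\xrightarrow{\pi}srb\xrightarrow{\epsilon}b\xrightarrow{\iota}y[1].
\]
Write $p=\epsilon\,s(g)$ with $g\colon ly\to rb$. Complete the commutative squares given by $s(\beta)\eta'=\pi$ and by $p=\epsilon\,s(g)$ to morphisms of triangles
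\[
(1,\,s\beta,\,\mu)\colon\Delta_1\to\Delta_2,
\qquad
(h,\,sg,\,1)\colon\Delta_1\to\Delta_2 .
\]
Then $s(g)\eta'=\pi h=s(\beta\,l(h))\eta'$, so $g=\beta\,l(h)$. Complete also the naturality square of $\eta'$ to a morphism $(h,\,slh,\,\nu)\colon\Delta_1\to\Delta_1$.

Put $d=\mu\nu-1\in\End(b)$. We have
\[
dp=\epsilon\,s(\beta\,l(h))-p=0,
\qquad
\iota d=w\nu-\iota=h[1]\,w-\iota=0 .
\]
By the first equation $d$ factors through $w$. Since $l\eta'$ is a split monomorphism, $l(w)=0$, and hence $l(d)=0$. By the second equation $d=\epsilon d'$ for some $d'\colon b\to srb$. The map $lb\to rb$ adjoint to $d'd$ factors through $l(d)$, so $d'd=0$ and $d^2=0$. Thus $\mu\nu$ is invertible. As $\End(b)$ is finite-dimensional, $\mu$ is invertible. Hence so are $s\beta_b$ and $s\Phi_b$.

The cone $n$ of $\Phi_b$ now lies in $\ker s$. Under the additional hypothesis $\Hom^*(-,n)$ vanishes on $lsrb$, $lb$ and $rb$. So it vanishes on $n$, and $n\simeq0$.
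\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-finite}]
By duality it suffices to treat the left column. The implications from left to right follow from Lemmas \ref{lem-inverse} and \ref{lem-les}. The converse for $(\mathrm T)$ is Lemma \ref{lem-abstract}. For the other three converses, let $a\in A$, $x=sa$ and $n\in\ker s$. We use Lemma \ref{lem-split} throughout.

\emph{Suppose that $f'fa\simeq a$ for all $a$.} Then $t'tx\simeq sf'fa\simeq x$. There is an exact triangle $lsfa\xrightarrow{\epsilon'} fa\xrightarrow{j}a$. It shows that $j^*\colon\Hom(a,n)\to\Hom(fa,n)$ is bijective, and that $s(j)=0$. Hence $\eta_aj=0$, so $j=\delta_ah$ for some $h\in\End(fa)$. From $j^*=h^*\delta_a^*$ we see that $h^*$ is a surjective endomorphism of the finite-dimensional space $\Hom(fa,n)$. So $h^*$ and $\delta_a^*$ are bijective. The same holds for all shifts of $n$, whence $\Hom^*(rx,n)=0$. Lemma \ref{lem-abstract} gives $(\mathrm F)$.

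\emph{Suppose that $l\Omega b\simeq rb$ for all $b$.} The object $\Omega x$ lies in the essential image of $s$, so
\[
\Omega x\oplus t'tx\simeq sl\Omega x\simeq srx\simeq\Omega x\oplus x .
\]
Thus $t'tx\simeq x$. Also $\Hom^*(rx,n)\simeq\Hom^*(l\Omega x,n)=0$, and Lemma \ref{lem-abstract} gives $(\mathrm F)$.

Now let $b$ be arbitrary. As $l\Omega b\simeq rb$ and epimorphisms in $A$ split, it remains to show that $\beta_b$ is an epimorphism. Let $u\colon rb\to a$ satisfy $u\beta_b=0$. Then $s(u)\pi_b=0$, so $s(u)=v\epsilon_b$ for some $v\colon b\to sa$. This says that $\phi_{b,a}(u,-v)=0$. By naturality of $\phi$,
\[
\phi_{srb,a}\bigl(u\,r(\epsilon_b),\,-v\epsilon_b\bigr)=0 .
\]
By $(\mathrm F)$ we obtain $u\,r(\epsilon_b)=0$. Since $r(\epsilon_b)$ is a split epimorphism, $u=0$. This proves (3).

\emph{Suppose that $f'rb[-1]\simeq lb$ for all $b$.} Then
\[
t'x[1]\oplus t'tx\simeq t'srx[1]\simeq sf'rx[-1]\simeq slx\simeq t'x[1]\oplus x,
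\]
so $t'tx\simeq x$. Moreover $\Hom^*(rx,n)\simeq\Hom^*(f'rx,n)\simeq\Hom^*(lx[1],n)=0$. Lemma \ref{lem-abstract} gives $(\mathrm F)$. By Lemma \ref{lem-inverse} we then have, for every $b$,
\[
ltb[1]\simeq f'rtb\simeq f'frb[2]\simeq rb[2].
\]
This is the hypothesis of the previous case.
\end{proof}

\subsection{Applications to algebraic geometry}
Let $Z$ and $X$ be connected smooth projective varieties over an algebraically closed field $k$ of characteristic $0$. Let $s\colon D(Z)\to D(X)$ be a Fourier--Mukai transform whose kernel has support $W\subseteq Z\times X$. The adjoints $l$ and $r$ are Fourier--Mukai transforms whose kernels have the same support. We take the cones \eqref{eq-triangles} on the level of kernels. Then $f'$ is left adjoint to $f$ \cite[Proposition 5.3]{AL}.

By the criterion of Bondal and Orlov \cite[Theorem 1.1]{BO}, a Fourier--Mukai endofunctor $g$ of $D(Y)$, with $Y$ smooth projective, is fully faithful if and only if for all closed points $y,y'$
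\begin{equation}\label{eq-BO}
\Hom(g\cO_y,g\cO_y)=k,\quad
\Hom(g\cO_y,g\cO_{y'}[i])=0\ \text{ if } y\ne y'\text{ or } i\notin[0,\dim Y].
\end{equation}
Theorem \ref{thm-main} therefore gives a test which involves no comparison of canonical bundles.

\begin{cor}
The transform $s$ is spherical if and only if \eqref{eq-BO} holds for $g=t$ and for $g=f'$.\qed
\end{cor}

We turn to the case where one condition suffices.

\begin{theorem}\label{thm-geometry}
Suppose that $W$ is finite over $Z$ or over $X$. If $(3^\circ)$ or $(4^\circ)$ holds, then $s$ is spherical.
\end{theorem}

\begin{lemma}\label{lem-finite}
Let $g$ be a fully faithful Fourier--Mukai endofunctor of $D(Z)$, and let $h$ be its left or right adjoint. If $h\cO_y$ has finite support for every closed point $y$, then $g$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\Gamma\subseteq Z\times Z$ be the support of the kernel of $g$, with projections $p_1$ to the source and $p_2$ to the target. The fibre of $p_1$ over $z$ is $\Gamma_z=\supp g\cO_z$. It is non-empty and connected, because $g\cO_z$ is indecomposable. The fibre of $p_2$ over $y$ is $\supp h\cO_y$, so $p_2$ is finite and $\dim\Gamma\le\dim Z$. Hence the points $z$ for which $\Gamma_z$ is a single point form a dense open set $U$.

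If the support of $E$ is a single point of $\supp E'$, then $\Hom^*(E,E')\ne0$. As $g$ is fully faithful, it follows that
\begin{equation}\label{eq-disjoint}
\Gamma_z\cap\Gamma_{z'}=\emptyset\qquad\text{for } z\in U,\ z'\ne z.
\end{equation}
Let $\Gamma_0$ be the irreducible component of $\Gamma$ on which $p_1$ is dominant. By \eqref{eq-disjoint} both of its projections are generically injective, hence birational. The second is also finite, so it is an isomorphism. The first is then a birational morphism from $Z$ to itself. It contracts no divisor, as the Picard numbers agree, and since $Z$ is smooth it is an isomorphism. So $\Gamma_0$ is the graph of an automorphism $\tau$, and $\Gamma_z=\{\tau z\}$ for $z\in U$.

Put $Z_1=Z\setminus U$. By \eqref{eq-disjoint}, the finite map $p_2$ sends $p_1^{-1}(Z_1)$ into $\tau(Z_1)$. If $Z_1$ were non-empty we would have $\dim p_1^{-1}(Z_1)>\dim Z_1$, a contradiction. So $U=Z$, and every closed point is the support of some $g\cO_z$. The image of $g$ is therefore an admissible subcategory with zero orthogonal, and $g$ is an equivalence.
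\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-geometry}]
By Theorem \ref{thm-finite}, $s$ satisfies (3) or (4). The dual twist and dual cotwist of $r$ are $f$ and $t$. So by Theorem \ref{thm-main}, $s$ satisfies (3) if and only if $r$ satisfies (4), and $s$ is spherical if and only if $r$ is. Similarly, $s$ satisfies (4) if and only if $l$ satisfies (3), and $s$ is spherical if and only if $l$ is. Replacing $s$ by an adjoint if necessary, we may assume that $W$ is finite over $X$.

For a closed point $x\in X$, both $r\cO_x$ and $l\cO_x$ have as support the finite fibre $W_x\subset Z$. If (3) holds, put $g=f$, $h=f'$ and $E_x=r\cO_x$. If (4) holds, put $g=f'$, $h=f$ and $E_x=l\cO_x$. In either case $g$ is fully faithful. By Theorem \ref{thm-finite}, $hE_x$ is a shift of $l\cO_x$ or of $r\cO_x$, so it has finite support.

Let $y\in Z$ be a closed point. If $y$ lies in no $W_x$, then $s\cO_y\simeq0$ and $h\cO_y\simeq\cO_y$. Suppose that $y\in W_x$. By the theorem of Hopkins and Neeman \cite[\S1]{Nee}, over a noetherian ring a perfect complex $E'$ lies in the thick subcategory generated by a perfect complex $E$ whenever $\supp E'\subseteq\supp E$. Apply this over $\cO_{Z,y}$ to the summand of $E_x$ supported at $y$. We find that $\cO_y$ lies in the thick subcategory of $D(Z)$ generated by $E_x$. So $h\cO_y$ has finite support in this case too.

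By Lemma \ref{lem-finite}, $g$ is an equivalence. Thus $(\mathrm F)$ and $(\mathrm F')$ hold, as does one of $(\mathrm T)$ and $(\mathrm T')$. By Theorem \ref{thm-main}, $s$ is spherical.
\end{proof}

\appendix
\section{On the necessity of the hypotheses}

Segal \cite{Seg} realised every autoequivalence as a spherical twist. We use a variant of his idea which applies to non-invertible functors and preserves smoothness and properness. It is modelled on the inclusion of a section into a $\mathbb P^1$-bundle.

Let $\A$ be a DG-category over a field such that the category $A=D_c(\A)$ of perfect modules is Hom-finite. Let $M$ be an $h$-projective $\A$-$\A$-bimodule such that $m=(-)\otimes_\A M$ and its right adjoint $m^R$ both preserve $A$. Let $\B$ be the upper triangular DG-category glued from two copies of $\A$ along the bimodule $\A\oplus M$. A $\B$-module is a quadruple
\[
b=(x,\ y,\ u\colon x\to y,\ v\colon mx\to y),
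\]
and it lies in $B=D_c(\B)$ when the $\A$-modules $x$ and $y$ are perfect. There is an exact triangle
\begin{equation}\label{eq-glue}
\RHom(b,b')\to\RHom(x,x')\oplus\RHom(y,y')\to\RHom(x\oplus mx,\,y'),
\end{equation}
whose second map sends $(\xi,\zeta)$ to $(u'\xi-\zeta u,\ v'm(\xi)-\zeta v)$. In particular, $B$ is Hom-finite. Define $s\colon A\to B$ by $sa=(a,a,1,0)$.

\begin{prps}\label{prop-glue}
The functor $s$ has both adjoints. It satisfies {\rm(4)} if $m$ is fully faithful, and {\rm(3)} if $m^R$ is fully faithful. If it is spherical, then $m$ and $m^R$ are essentially surjective.
\end{prps}

\begin{proof}
Put $b'=sa$, or $b=sa$, in \eqref{eq-glue} and cancel the identity component of the second map. This shows that the adjoints exist and are given by
\[
lb=\Cone(v\colon mx\to y),\qquad rb=\Cone(v^\sharp\colon x\to m^Ry)[-1],
\]
where $v^\sharp$ is adjoint to $v$. Hence $lsa\simeq a\oplus ma[1]$ and $rsa\simeq a\oplus m^Ra[-1]$. The functor $s$ has the left inverse $b\mapsto x$, so it is faithful and the maps $\epsilon'_a$ and $\eta_a$ split. Cancelling the summand $a$, we get
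\[
f'a\simeq ma[2],\qquad fa\simeq m^Ra[-2].
\]
If $m$ is fully faithful, then $flb[1]\simeq\Cone(m^Rmx\to m^Ry)[-1]\simeq rb$. If $m^R$ is fully faithful, then $f'rb[-1]\simeq\Cone(mx\to mm^Ry)\simeq lb$. All the claims now follow from Theorem \ref{thm-finite}.
\end{proof}

\begin{cor}\label{cor-hopf}
For a smooth proper DG-category $\A$ the following are equivalent:
\begin{itemize}
\item[(i)] every fully faithful Morita quasi-functor $\A\to\A$ is an equivalence;
\item[(ii)] every Morita quasi-functor from $\A$ to a smooth proper DG-category which satisfies {\rm(3)} is spherical;
\item[(iii)] the same holds with {\rm(4)} in place of {\rm(3)}.
\end{itemize}
\end{cor}

\begin{proof}
Morita quasi-functors between smooth proper DG-categories are given by perfect bimodules, and they have adjoints of the same kind. Applying (i) to $f$ or to $f'$, we obtain (ii) and (iii) from Theorem \ref{thm-main}.

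Conversely, let $g\colon\A\to\A$ be fully faithful. The gluing of two smooth DG-categories along a perfect bimodule is smooth \cite[Theorem 3.24]{LS}, so for perfect $M$ the category $\B$ above is smooth and proper. Now apply Proposition \ref{prop-glue}, with $m^R=g$ if (ii) holds and with $m=g$ if (iii) holds.
\end{proof}

\begin{theorem}\label{thm-ten}
Let $\Sigma$ be a subset of $\{\mathrm T,\mathrm T',\mathrm F,\mathrm F'\}$. There is a functor satisfying exactly the conditions in $\Sigma$ if and only if $\Sigma$ is the whole set, or contains neither $\{\mathrm T,\mathrm F'\}$ nor $\{\mathrm T',\mathrm F\}$. Each of these ten sets is realised by a DG-functor between Hom-finite categories. In particular, none of {\rm(1)--(4)} implies another.
\end{theorem}

\begin{proof}
Theorem \ref{thm-main}(iv) excludes all other sets, and any spherical functor realises the whole set. By the same theorem, a functor which is not spherical and satisfies two of the four conditions satisfies no others.

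Let $\A$ have objects $e_0,e_1,\dots$ and no morphisms other than multiples of the identities. The functor $g\colon e_i\mapsto e_{i+1}$ is fully faithful and not essentially surjective. It has a two-sided adjoint $h$, given by $e_{i+1}\mapsto e_i$ and $e_0\mapsto0$. Proposition \ref{prop-glue} with $m=g$ realises $\{\mathrm T',\mathrm F'\}$, and with $m=h$ it realises $\{\mathrm T,\mathrm F\}$.

Let $X$ be the blow-up of a K3 surface at a point, with exceptional curve $C$. Let $s\colon D(\mathrm{pt})\to D(X)$ send $k$ to $\cO_X$, a spherelike object in the sense of \cite{HKP}. Then $f=[-3]$ is an equivalence. For $b=\cO_C(-1)$ we have $rb=0$, while $lb\simeq\mathbf R\Gamma(\cO_C(-2))[2]\neq0$. So (4) fails, and $s$ realises $\{\mathrm F,\mathrm F'\}$. Its right adjoint is not spherical either and has dual twist $f$, so it realises $\{\mathrm T,\mathrm T'\}$.

A product $s_1\times s_2\colon A_1\times A_2\to B_1\times B_2$ satisfies exactly those conditions which both factors satisfy. The four singletons and the empty set are intersections of the four pairs just obtained.
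\end{proof}

Finally, Hom-finiteness cannot be dropped from Theorem \ref{thm-intro-finite}.

\begin{exmpl}
Let $\mathcal V$ be the Serre quotient of the category of vector spaces of at most countable dimension by the finite-dimensional ones, and let $A=B=D^b(\mathcal V)$. All short exact sequences in $\mathcal V$ split, and every object $x$ of $A$ satisfies $x\simeq x\oplus x$. Take $s=\Id\oplus\Id$. Then
\[
l=r=s,\qquad t=f'=\Id^{\oplus3}[1],\qquad t'=f=\Id^{\oplus3}[-1].
\]
All of $(1^\circ)$--$(4^\circ)$ hold. But $t$ is not full, so $s$ is not spherical.
\end{exmpl}

\end{document}
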